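\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dG}{\partial_\infty\Gamma}

\begin{document}

\title{Flexibility and rigidity of the entropies of Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropies of a $PSL(n,\R)$ Hitchin representation are encoded by a concave symmetric function on the Weyl chamber, which is bounded by the smallest simple root $m$. We prove that every concave symmetric function between $0$ and $m/2$ is a limit of such functions, that the constant $1/2$ is sharp, and we determine all piecewise linear limits. As an application, the SRB entropy and the topological entropy of a convex projective surface are separated by a gap that depends only on the topological entropy, and not on the genus.
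\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, let $\Gamma=\pi_1(S)$, and fix $n\geq 3$. A representation $\Gamma\to PSL(n,\R)$ is \emph{Hitchin} if it can be deformed to the composition of a hyperbolic holonomy with the irreducible representation $\tau:PSL(2,\R)\to PSL(n,\R)$.

Let $\af$ be the space of traceless diagonal matrices, with simple roots $\alpha_k(v)=v_k-v_{k+1}$, closed Weyl chamber $\af^+$ and opposition involution $\iota(v)=(-v_n,\dots,-v_1)$. Let $\lambda$ and $\mu$ be the Jordan and Cartan projections. Each linear form $\varphi$ in
\[\Cc:=\Big\{\sum_k c_k\alpha_k:c_k>0\text{ for all }k\Big\}\]
gives a length function for a Hitchin representation $\rho$, and hence an entropy
\[h_\varphi(\rho):=\limsup_{T\to\infty}\frac1T\log\big|\{[\gamma]\in[\Gamma]:\varphi(\lambda(\rho(\gamma)))\leq T\}\big|.\]

The two extremes of these numbers are understood. Zhang \cite{Zha} proved that they all tend to $0$ along internal sequences (see also Nie \cite{Nie} for $n=3$). Potrie--Sambarino \cite{PS} proved that $h_\varphi(\rho)\leq 1/\sum c_k$, with equality only on the Fuchsian locus. This paper is about what lies in between: which functions $\varphi\mapsto h_\varphi(\rho)$ can occur, up to an arbitrarily small error?

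It is convenient to dualize. A \emph{profile} is a continuous, concave, positively homogeneous, $\iota$-invariant function $\Psi:\af^+\to[0,\infty)$. It is equivalent to the function $H_\Psi$ on $\Cc$, by the formulas
\[H_\Psi(\varphi):=\max_{v\in\af^+\setminus\{0\}}\frac{\Psi(v)}{\varphi(v)},\qquad\Psi(v)=\inf_{\varphi\in\Cc}H_\Psi(\varphi)\varphi(v).\]
Every Hitchin representation has a profile $\Psi_\rho(v):=\inf_{\varphi\in\Cc}h_\varphi(\rho)\varphi(v)$, and $H_{\Psi_\rho}(\varphi)=h_\varphi(\rho)$ (see \cite{Sam2} or Section \ref{averages}). If $\rho$ is Zariski dense, $\Psi_\rho$ is the smallest profile above Quint's growth indicator \cite{Qui}. The inequality of Potrie--Sambarino reads
\[\Psi_\rho\leq m,\qquad\text{where } m(v):=\min_k\alpha_k(v)\]
(compare Kim--Minsky--Oh \cite{KMO}). Fuchsian representations have $\Psi_\rho=m$.

A profile $\Psi$ is \emph{attainable} if there are Hitchin representations $\rho_i$ of closed surfaces, of any genera, with $h_\varphi(\rho_i)\to H_\Psi(\varphi)$ for all $\varphi\in\Cc$. Thus Zhang's theorem shows that $0$ is attainable, and every attainable profile is at most $m$. An interior point $v$ of $\af^+$ is a \emph{vertex} of $\Psi$ if the set of linear forms $\varphi\geq\Psi$ with $\varphi(v)=\Psi(v)$ has the largest possible dimension, which is $n-2$. Finally, $v$ is \emph{principal} if it is a multiple of the vector $\ee$ with $\alpha_k(\ee)=1$ for all $k$.

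\begin{thm}\label{main}
Let $\Psi$ be a profile.
\begin{enumerate}
\item If $\Psi\leq m/2$, then $\Psi$ is attainable.
\item If $\Psi$ is attainable, then $\Psi(v)\leq m(v)/2$ at every non-principal vertex $v$.
\item If $\Psi$ is piecewise linear, then it is attainable if and only if $\Psi\leq m$ and $\Psi(v)\leq m(v)/2$ at every non-principal vertex $v$.
\end{enumerate}
\end{thm}

For example, let $v$ be a non-principal interior point of $\af^+$ and let $s\geq 0$. The function
\begin{equation}\label{Hvs}
H_{v,s}(\varphi):=\frac{s}{\min\{\varphi(v),\varphi(\iota v)\}}
\end{equation}
satisfies the inequality of Potrie--Sambarino when $s\leq m(v)$. By Theorem \ref{main}, it is a limit of Hitchin entropies exactly when $s\leq m(v)/2$. So the constant $1/2$ in (1) is sharp, and the previously known constraints are not the only ones. The theorem concerns limits, with the genus allowed to grow, and it does not classify the curved profiles that exceed $m/2$.

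Part (1) can be restated without profiles. It says that in the range of small entropy, concavity and symmetry are the only relations between the entropies.

\begin{cor}
Let $F$ be a concave, positively homogeneous function on $\Cc$ with $F(\varphi\circ\iota)=F(\varphi)$ and $F(\sum c_k\alpha_k)\geq 2\sum c_k$. Then there are Hitchin representations $\rho_i$ with $h_\varphi(\rho_i)\to1/F(\varphi)$ for all $\varphi\in\Cc$.
\end{cor}

\begin{proof}
The function $\Psi(v):=\inf_\varphi\varphi(v)/F(\varphi)$ is a profile with $\Psi\leq m/2$ and $H_\Psi\leq 1/F$. A supergradient of $F$ at $\varphi$ is a vector $v\in\af^+$ with $\Psi(v)=1$ and $\varphi(v)=F(\varphi)$. Hence $H_\Psi=1/F$.
\end{proof}

Part (2) gives inequalities that are uniform in the genus. When $n=3$, Hitchin representations are the holonomies of convex projective surfaces. The geodesic flow of the Hilbert metric then has a topological entropy $h_{top}$ and an SRB entropy $h_{SRB}$, and $h_{SRB}<h_{top}<1$ unless the surface is hyperbolic \cite{Cra,PS}. For negatively curved Riemannian surfaces, Erchenko--Katok \cite{EK} showed that the corresponding two entropies take all values allowed by Katok's inequalities. The projective analogue of this is false.

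\begin{cor}
For every $\epsilon>0$ there is $\delta>0$ such that every closed oriented convex projective surface of genus at least $2$ with $\epsilon\leq h_{top}\leq1-\epsilon$ satisfies $h_{SRB}\leq h_{top}-\delta$.
\end{cor}

\begin{proof}
Hilbert length is given by $\varphi_H=(\alpha_1+\alpha_2)/2$, and the logarithm of the unstable expansion of a closed orbit is given by $\alpha_1$ \cite{Cra,PS}. There is an $\af$-valued H\"older potential $f$ with periods $\lambda(\rho(\gamma))$, and $-h_\varphi(\rho)\varphi(f)$ has pressure $0$ \cite{Sam2}. Let $v_\rho$ be the mean of $f$ for the SRB measure. Then $\varphi_H(v_\rho)=1$, the entropy formula gives $h_{SRB}=\alpha_1(v_\rho)$, and the variational principle gives $h_{SRB}\leq\Psi_\rho(v_\rho)$.

Suppose that both entropies tend to $h\in(0,1)$ along a sequence $\rho_i$. The $\Psi_{\rho_i}$ are concave and lie between $0$ and $m$, so after passing to a subsequence they converge locally uniformly on $\af^+$ to an attainable profile $\Psi$. We may also assume that $v_{\rho_i}\to v$. Then $\alpha_1(v)=h$, $\alpha_2(v)=2-h$ and $\Psi(v)\geq h$. The distinct forms $\alpha_1$ and $h\varphi_H$ both dominate $\Psi$ and equal $h$ at $v$. So $v$ is a non-principal vertex with $\Psi(v)=m(v)$, contrary to Theorem \ref{main}(2).
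\end{proof}

We now outline the proof. For (1), we first write down positive Schottky groups whose entropies approach (\ref{Hvs}). In these groups, geodesics alternate between a phase in which they merge and a phase in which they branch. Each phase uses up $s$ from every simple root, which explains the factor $1/2$. We then place finitely many such groups in one closed surface, make the remaining pairs of pants negligible using Zhang's internal sequences, and decouple the pieces by bulging. Positive Schottky groups were studied by Burelle--Treib \cite{BT}. Earlier computations of entropy in degenerating families include those of Foulon--Kim \cite{FK} for bulging when $n=3$, of Blayac--Hamenst\"adt--Marty--Monti \cite{BHMM} for deformations of Fuchsian representations, and of Lejtreger--Lema \cite{LL}.

For (2), the difficulty is that neither the genus nor the geometry is bounded. In particular, Sambarino's theorem that growth indicators are strictly concave \cite{Sam2} says nothing about limits. We work in Margulis' coordinates on horocycles \cite{Mar}, where all estimates turn out to be uniform. The averaging we use there is in the spirit of the local entropy averages of Hochman--Shmerkin \cite{HS}. If $\Psi(v)>m(v)/2$, a pigeonhole argument shows that merging and branching must happen at the same place. At such places we extract a limiting configuration of flags, all of whose vector-valued cross ratios are multiples of $v$. The classical Toda identity for minors forces one of them to be a non-zero principal vector.

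Section \ref{positivity} collects the facts about total positivity that we need. The Schottky groups are built in Section \ref{schottky}, and (1) is proved in Section \ref{degeneration}. Section \ref{horocycles} contains the uniform estimates, and Section \ref{rigidity} the proofs of (2) and (3).

\section{Positive configurations of flags}\label{positivity}

\subsection{Total positivity}

\begin{notation}
Let $A=\exp\af$, and let $U^-$ and $U^+$ be the lower and upper unipotent groups. Let $F^+$ be the standard flag, $F^-$ the opposite flag, and $w_0$ the permutation matrix exchanging them. Write $\omega_k(v)=v_1+\dots+v_k$, and let $\Delta_k$ be the upper left $k\times k$ minor. Let $G_{>0}\subset SL(n,\R)$ be the set of matrices all of whose minors are positive. Let $U^\pm_{\geq0}$ (resp.\ $U^\pm_{>0}$) consist of the elements of $U^\pm$ whose minors are non-negative (resp.\ positive, unless they vanish on all of $U^\pm$).
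\end{notation}

We use the following facts from Lusztig \cite{Lus}. The monoid $U^-_{\geq0}$ is generated by the matrices $I+tE_{k+1,k}$ with $t>0$, and a product of these along a reduced word for $w_0$ lies in $U^-_{>0}$. Also $G_{>0}=U^-_{>0}AU^+_{>0}$. Finally, $U^-_{>0}F^+=U^+_{>0}F^-$, and the resulting bijection $U^-_{>0}\to U^+_{>0}$ is a homeomorphism. Note that inserting an element of $U^\pm_{\geq0}$ into a product of totally non-negative matrices cannot decrease any minor.

\begin{lem}\label{unipotent}
The following statements and their transposes hold.
\begin{enumerate}
\item If $u\in U^-_{\geq0}$ has subdiagonal entries $\epsilon_1,\dots,\epsilon_{n-1}$, then $u_{ab}\leq\epsilon_b\cdots\epsilon_{a-1}$ for $a>b$.
\item Let $\kappa>0$. The products of $n^2$ elements of $U^-_{\geq0}$, each with subdiagonal entries in $[\kappa,1]$, form a compact subset of $U^-_{>0}$.
\end{enumerate}
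\end{lem}

\begin{proof}
For $b<c<a$, the minor with rows $c,a$ and columns $b,c$ gives $u_{ab}\leq u_{ac}u_{cb}$. This proves (1), and hence the compactness in (2). When a factor in (2) is written in the generators, every index $k$ occurs. So the whole product contains a reduced word for $w_0$ as a subword.
\end{proof}

Let $\Gc_C$ be the set of $b\in G_{>0}$ such that the ratio of any two minors of $b$ of the same size is at most $C$.

\begin{lem}\label{chain}
Let $b_j\in\Gc_C$ and $d_j\in A$. Then, with constants depending only on $n$ and $C$,
\begin{align*}
\mu(b_1d_1b_2\cdots d_{l-1}b_l)&=\sum\mu(b_j)+\sum\mu(d_j)+O(l),\\
\lambda(b_1d_1\cdots b_ld_l)&=\sum\mu(b_j)+\sum\mu(d_j)+O(l).
\end{align*}
\end{lem}

\begin{proof}
Recall that $\omega_k(\mu(g))=\log\|\Lambda^kg\|$. Every entry of $\Lambda^kb_j$ is positive and comparable to $\|\Lambda^kb_j\|$, and the trace of $\Lambda^kd_j$ is comparable to $\|\Lambda^kd_j\|$. Multiplying out the matrices gives the first formula. The second follows by taking powers.
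\end{proof}

\subsection{Positive frames}\label{frames}

Let $\rho$ be Hitchin, with H\"older equivariant Frenet curve $\xi$ \cite{Lab}. Orient $\dG$, and write $(y,x)$ for the open arc from $y$ to $x$. By Fock--Goncharov \cite[Theorem 1.15]{FG}, $\xi$ is positive: for cyclically ordered points $y,z_1,\dots,z_l,x$ there are $g\in PGL(n,\R)$ and $u_j\in U^-_{>0}$ with
\[(\xi(y),\xi(z_1),\dots,\xi(z_l),\xi(x))=g\,(F^+,u_1F^+,\dots,u_1\cdots u_lF^+,F^-).\]
The same holds with the order of the points reversed.

Call $g\in PGL(n,\R)$ a \emph{positive frame over $y,x$} if $gF^+=\xi(y)$, $gF^-=\xi(x)$, and $\xi(z)\in gU^-_{>0}F^+$ for all $z\in(y,x)$. The set $\Ec$ of positive frames is a $\rho(\Gamma)$-invariant principal $A$-bundle over the space of pairs of distinct points. For $g$ over $y,x$, positivity gives the following.
\begin{enumerate}
\item[(F1)] For $z\neq x$, there is a unique $u_g(z)\in U^-$ such that $gu_g(z)$ is a positive frame over $z,x$. If $z<z'$ in the oriented line $\dG\setminus\{x\}$, then $u_g(z)^{-1}u_g(z')\in U^-_{>0}$.
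\item[(F2)] For $z\neq y$, there is a unique $w_g(z)\in U^+$ such that $gw_g(z)$ is a positive frame over $y,z$. If $z<z'$ in $\dG\setminus\{y\}$, then $w_g(z')^{-1}w_g(z)\in U^+_{>0}$.
\item[(F3)] If $y,y',x',x$ are cyclically ordered and $g'$ lies over $y',x'$, then $g^{-1}g'\in U^-_{>0}U^+_{>0}A=G_{>0}$.
\end{enumerate}

\subsection{Pieces}

A \emph{piece} is the restriction of a Hitchin representation to the fundamental group of a compact essential subsurface with boundary and of negative Euler characteristic. We consider pieces up to conjugacy in $PGL(n,\R)$. By the doubling construction of Labourie--McShane \cite[Section 9]{LM}, a representation of the group of a compact surface with boundary is a piece if it can be deformed to $\tau\circ\sigma$, with $\sigma$ a hyperbolic holonomy with geodesic boundary, while the boundary holonomies keep real eigenvalues of distinct moduli.

The entropy of a piece is defined as for closed surfaces. In both cases the representation is Borel Anosov, so $h_\varphi(\rho)$ is also the critical exponent of $\sum_\gamma e^{-h\varphi(\mu(\rho(\gamma)))}$ \cite{Sam2,GMT}. In particular, it does not increase under restriction to a subsurface.

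\section{Schottky groups with prescribed entropies}\label{schottky}

\begin{prop}\label{block}
Let $v\in\af^+$ and $0<s<m(v)/2$. There are pieces $\sigma_N$ with $h_\varphi(\sigma_N)\to H_{v,s}(\varphi)$ for all $\varphi\in\Cc$.
\end{prop}

\begin{proof}
Let $N\geq2$. For $a\in\{\pm1,\dots,\pm N\}$ and a non-zero integer $d$, set
\[Q_a=\sqrt2\begin{pmatrix}a+\frac12&a\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T_d=\begin{pmatrix}2d&2d-1\\2d+1&2d\end{pmatrix}.\]
These have determinant $1$, and $JQ_{-a}^{-1}Q_b=T_{a+b}$ for $b\neq-a$.

Realize $\tau$ in the monomial basis, so that it sends unipotent triangular matrices with positive off-diagonal entry into $U^\pm_{>0}$. The Gauss decomposition of $\pm T_d$ gives $\tau(T_d)=u\exp(2\log|2d|\,\ee)w$, where $u$ and $w$ lie in fixed compact subsets of $U^-_{>0}$ and $U^+_{>0}$. Expand a $k\times k$ minor of this product by the Cauchy--Binet formula. All terms are non-negative, and the term through the index set $\{1,\dots,k\}$ is comparable to the norm of $\Lambda^k\tau(T_d)$. So, uniformly in $d$,
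\[\tau(T_d)\in\Gc_C,\qquad\mu(\tau(T_d))=2\log|d|\,\ee+O(1).\]

Let $X=(\log N)(v/s-2\ee)$, which lies in the interior of $\af^+$. Put $X_a=X$ for $a>0$ and $X_a=\iota X$ for $a<0$, and define
\[g_a:=\tau(Q_a)\exp(X_a)\tau(JQ_{-a}^{-1}).\]
Since $\tau(J)$ is antidiagonal, $g_{-a}=g_a^{-1}$. Let $\sigma_N$ be the resulting representation of the free group of rank $N$.

Replace $X$ by $tX$, with $t\in[0,1]$. At $t=0$ we get the image under $\tau$ of a convex cocompact Fuchsian group, because $Q_aJQ_{-a}^{-1}$ maps the complement of $[-a,-a+\frac12]$ onto $(a,a+\frac12)$. For every $t$, each non-trivial cyclically reduced word is conjugate to an element of $G_{>0}$, and so has distinct positive eigenvalues. Hence $\sigma_N$ is a piece.

For a reduced word, Lemma \ref{chain} gives
\[\mu(g_{a_1}\cdots g_{a_l})=\sum_{j<l}\big(X_{a_j}+2\log|a_j+a_{j+1}|\,\ee\big)+O(l)+O_N(1),\]
where the constant in $O(l)$ does not depend on $N$. The $N^l$ words in positive letters therefore satisfy
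\[\varphi(\mu)\leq l\big((\log N)\varphi(v)/s+O(1)\big)+O_N(1).\]
Thus $\liminf h_\varphi(\sigma_N)\geq s/\varphi(v)$. Negative letters give the same bound with $\iota v$.

Now let $h>H_{v,s}(\varphi)$. For each $a$,
\begin{multline*}
\sum_{b\neq-a}e^{-h\varphi(X_a)}|a+b|^{-2h\varphi(\ee)}\\
\leq 2(1+\log 2N)\,e^{-h\varphi(X_a)}\max\{1,(2N)^{1-2h\varphi(\ee)}\}.
\end{multline*}
Both $e^{-h\varphi(X_a)}$ and
\[e^{-h\varphi(X_a)}N^{1-2h\varphi(\ee)}\leq N^{1-h/H_{v,s}(\varphi)}\]
are negative powers of $N$. So the sum tends to $0$ uniformly in $a$. For large $N$, the Poincar\'e series at $h$ is thus dominated by a convergent geometric series in $l$.
\end{proof}

\section{Degeneration outside a subsurface}\label{degeneration}

\subsection{Bulging along a multicurve}

Fix a hyperbolic metric on $S$ and a geodesic multicurve that cuts $S$ into subsurfaces $\Sigma_1,\dots,\Sigma_r$. Let $\rho$ be Hitchin. Orient each curve $c$ of the multicurve and write its holonomy as $g_c\exp(\lambda_c)g_c^{-1}$ with $g_c\in\Ec$. Since $n\geq3$, we can choose $Z_c\in\af$ that is not a multiple of $\lambda_c$. Attach $\mathrm{Ad}(g_c)Z_c$ to the corresponding lift of $c$, and extend equivariantly to all lifts. Define
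\[\rho_t(\gamma):=\exp(\pm tY_1)\cdots\exp(\pm tY_l)\rho(\gamma).\]
Here $Y_1,\dots,Y_l$ are attached to the lifts crossed, in order, from a base point to its image under $\gamma$, and the signs record the directions of crossing. This is the usual bulging deformation. It is a path of Hitchin representations, and the restrictions to the $\Sigma_a$ are constant up to conjugacy.

\begin{prop}\label{bulge}
For all $\varphi\in\Cc$, we have $\displaystyle\lim_{t\to\infty}h_\varphi(\rho_t)=\max_ah_\varphi(\rho|_{\Sigma_a})$.
\end{prop}

\begin{proof}
The lower bound is clear. Fix $h>\max_ah_\varphi(\rho|_{\Sigma_a})$. We show that $\sum_{[\gamma]}e^{-h\varphi(\lambda(\rho_t(\gamma)))}$ converges for large $t$. Only closed geodesics that cross the multicurve need to be considered.

For a unit vector $\nu$ in $\widetilde S$, let $y,x$ be the endpoints of the geodesic perpendicular to $\nu$, labelled so that $\nu$ points towards $(y,x)$. Since $A$ is contractible, we can choose a positive frame $f(\nu)$ over $y,x$ continuously and equivariantly. By (F3), $f(\nu)^{-1}f(\nu')\in G_{>0}$ whenever $\nu'$ is a forward image of $\nu$ under the geodesic flow.

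Let $e$ be an oriented geodesic arc in some $\Sigma_a$ that is perpendicular to the boundary at both ends. Let $\nu,\nu'$ be the initial and final vectors of a lift, and put $b_e=f(\nu)^{-1}f(\nu')$. The lengths of these arcs are bounded below. Cutting off a short segment of fixed length at each end writes $b_e$ as a product of three elements of $G_{>0}$, the outer two lying in a fixed compact subset of $G_{>0}$. Hence $b_e\in\Gc_C$ with $C$ independent of $e$. Moreover, by cocompactness $\mu(b_e)=\mu(\rho(\gamma_e))+O(1)$ for some $\gamma_e\in\pi_1(\Sigma_a)$, and the map $e\mapsto\gamma_e$ has fibers of bounded size. Thus
\[P:=\sum_ee^{-h\varphi(\mu(b_e))}<\infty.\]

A closed geodesic that crosses the multicurve $l\geq1$ times is homotopic to a concatenation of such arcs $e_1,\dots,e_l$ with arcs along the multicurve, of signed lengths $r_1,\dots,r_l$. These data determine its conjugacy class. Given $e_j$ and $e_{j+1}$, which meet a common curve $c$ of length $\ell_c$, the number $r_j$ lies in a fixed coset of $\ell_c\mathbb Z$. Writing the holonomy in the frames $f$ shows that $\rho_t(\gamma)$ is conjugate to $b_{e_1}d_1\cdots b_{e_l}d_l$, where $d_j\in A$ and, up to permuting the entries,
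\[\log d_j=\pm tZ_c\pm(r_j/\ell_c)\lambda_c+O(1).\]
As $Z_c$ and $\lambda_c$ are independent, $\varphi(\mu(d_j))\geq\kappa(t+|r_j|)-O(1)$ for some $\kappa>0$. By Lemma \ref{chain}, our series is at most $\sum_{l\geq1}(C'Pe^{-h\kappa t})^l$, with $C'$ independent of $t$. This converges for large $t$.
\end{proof}

\subsection{Proof of (1) of main theorem}

Let $\Hc$ be the set of pointwise limits on $\Cc$ of the functions $\varphi\mapsto h_\varphi(\rho)$, where $\rho$ runs over Hitchin representations of closed surfaces. If $\varphi\leq(1+\epsilon)\varphi'$ on $\af^+$, then $h_{\varphi'}\leq(1+\epsilon)h_\varphi$. So convergence can be tested on a countable dense set, and $\Hc$ is closed under pointwise limits of sequences.

We use two results of Zhang \cite{Zha}. The first is his form \cite[Section 3.6]{Zha} of the Bonahon--Dreyer parameterization \cite{BD}. Given a pants decomposition, a Hitchin representation is specified by freely choosing a boundary invariant in the interior of $\af^+$ and $n-1$ gluing parameters for each curve, and $(n-1)(n-2)$ internal parameters for each pair of pants. The parameterization is local: the restriction to a union of pairs of pants is determined, up to conjugacy, by the parameters of these pants, the boundary invariants of their curves, and the gluing parameters of the interior curves.

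The second is \cite[Theorem 1.1]{Zha}. If the boundary invariants are fixed and the internal parameters of every pair of pants leave every compact set, then the entropy for $\sum\alpha_k$ tends to $0$. Hence so does $h_\varphi$, for every $\varphi\in\Cc$.

\begin{prop}\label{glue}
If $\sigma_1,\dots,\sigma_r$ are pieces, then $\varphi\mapsto\max_ah_\varphi(\sigma_a)$ lies in $\Hc$.
\end{prop}

\begin{proof}
Glue the underlying surfaces $\Sigma_a$ to the boundary of one connected surface $\Sigma'$ of genus $1$, to get a closed surface. Choose a pants decomposition containing $\partial\Sigma'$. Give the curves and pants in $\Sigma_a$ the parameters of $\sigma_a$, and fix the remaining boundary invariants and gluing parameters arbitrarily.

Take an internal sequence with these boundary invariants. Let $\rho_j$ have the internal parameters of its $j$-th term on the pants in $\Sigma'$, and the parameters already chosen elsewhere. By locality, $\rho_j$ restricts to $\sigma_a$ on $\Sigma_a$, and its entropies on each pair of pants in $\Sigma'$ tend to $0$. Apply Proposition \ref{bulge} to $\rho_j$ and the pants curves in $\Sigma'$, including $\partial\Sigma'$. Then let $j\to\infty$.
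\end{proof}

\begin{cor}\label{finite}
Consider finitely many pairs $(v_a,s_a)$, with $v_a$ in the interior of $\af^+$. Suppose that for each $a$, either $0\leq s_a\leq m(v_a)/2$, or $v_a$ is principal and $0\leq s_a\leq m(v_a)$. Then $\max_aH_{v_a,s_a}\in\Hc$.
\end{cor}

\begin{proof}
As $\Hc$ is closed, we may assume that all inequalities are strict. Pairs of the first kind are approximated by the pieces of Proposition \ref{block}. For the second kind, hyperbolic pairs of pants realize every critical exponent $\delta\in(0,1)$, and composing with $\tau$ gives a piece with entropies $\delta/\varphi(\ee)$. Now apply Proposition \ref{glue}.
\end{proof}

If $\Psi\leq m/2$, choose a dense sequence $v_a$ in the interior of $\af^+$. Since $\Psi$ is continuous and $\iota$-invariant, $H_\Psi$ is the limit of $\max_{a\leq r}H_{v_a,\Psi(v_a)}$ as $r\to\infty$. So $H_\Psi\in\Hc$, which proves Theorem \ref{main}(1).

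\section{Measures along horocycles}\label{horocycles}

\textbf{In this section, $\rho$ is a Hitchin representation of a closed surface group. Call $\varphi\in\Cc$ normalized if $h_\varphi(\rho)=1$.}

\subsection{Leafwise measures}

\begin{definition}
A \emph{forward family of weight} $\chi\in\af^*$ assigns to each $g\in\Ec$ over $y,x$ a non-atomic Radon measure $\eta_g$ of full support on $\dG\setminus\{x\}$, continuously and $\Gamma$-equivariantly, so that
\[\eta_{gu_g(z)}=\eta_g\quad\text{and}\quad\eta_{g\exp a}=e^{\chi(a)}\eta_g.\]
A \emph{backward family of weight} $\chi$ is defined likewise on $\dG\setminus\{y\}$, with $\eta_{gw_g(z)}=\eta_g$ and $\eta_{g\exp a}=e^{-\chi(a)}\eta_g$.
\end{definition}

We need two kinds of examples. First, entries next to the diagonal are additive on $U^\pm$. So by (F1) and (F2),
\[\eta^k_g([z,z']):=\big(u_g(z)^{-1}u_g(z')\big)_{k+1,k},\qquad\hat\eta^k_g([z,z']):=\big(w_g(z')^{-1}w_g(z)\big)_{k,k+1}\]
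define a forward and a backward family of weight $\alpha_k$.

Second, define $\beta(g)\in\af$ by $\omega_k(\beta(g))=\log\|ge_1\wedge\dots\wedge ge_k\|$, where $g$ is scaled to have determinant $\pm1$. Then $\beta(g\exp(a)w)=\beta(g)+a$ for $w\in U^+$. For $gF^+=\xi(z)$, the expression $\beta(\gamma,z):=\beta(\rho(\gamma)g)-\beta(g)$ is a H\"older cocycle with periods $\lambda(\rho(\gamma))$. For normalized $\varphi$, there is a non-atomic probability measure $\nu_\varphi$ of full support on $\dG$ with
\[\nu_\varphi(\gamma E)=\int_Ee^{-\varphi(\beta(\gamma,z))}\,d\nu_\varphi(z)\]
(Ledrappier \cite{Led}; see \cite[Section 3]{Sam1}). The form $\hat\varphi=\varphi\circ\iota$ is also normalized. The formulas
\[d\sigma^\varphi_g(z):=e^{\varphi(\beta(gu_g(z)))}d\nu_\varphi(z),\qquad d\hat\sigma^\varphi_g(z):=e^{\hat\varphi(\beta(gw_g(z)w_0))}d\nu_{\hat\varphi}(z)\]
define a forward and a backward family of weight $\varphi$.

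We record how $\sigma^\varphi_g$ changes with the point $x$. Let $w=w_g(x')$, and suppose that $w^{-1}u_g(z)=u'\exp(C)w'$ with $u'\in U^-$, $C\in\af$ and $w'\in U^+$. Then $u'=u_{gw}(z)$ and $\beta(gu_g(z))=\beta(gwu')+C$. Hence
\begin{equation}\label{holonomy}
d\sigma^\varphi_{gw}(z)=e^{-\varphi(C)}d\sigma^\varphi_g(z),\qquad\text{where }\omega_k(C)=\log\Delta_k(w^{-1}u_g(z)).
\end{equation}

\subsection{Margulis coordinates}

Fix a normalized $\varphi$, and let $M=\rho(\Gamma)\backslash\Ec/\exp(\ker\varphi)$. Let $\Phi_t$ be the flow given by right multiplication by $\exp a$, with $\varphi(a)=t$. By Sambarino's reparametrizing theorem \cite[Section 3]{Sam1}, $M$ is compact, and
\[e^{\varphi(\beta(g))+\hat\varphi(\beta(gw_0))}\,d\nu_\varphi(y)\,d\nu_{\hat\varphi}(x)\,dt\]
descends to a multiple of an ergodic $\Phi$-invariant probability measure $\Prob$ on $M$. We write $\E$ for the expectation. We use the same letter for a point of $M$ and for a lift of it to $\Ec/\exp(\ker\varphi)$.

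For $p$ represented by $g$ over $y,x$, let $s_p(z)$ be the signed $\sigma^\varphi_g$-measure of the interval from $y$ to $z$ in $\dG\setminus\{x\}$. Let $r_p(z)$ be the signed $\hat\sigma^\varphi_g$-measure of the interval from $x$ to $z$ in $\dG\setminus\{y\}$. Then
\[s_{\Phi_tp}=e^ts_p,\qquad r_{\Phi_tp}=e^{-t}r_p.\]
The total mass on either side of the origin is bounded below on $M$, by compactness, and is rescaled by the flow. So it is infinite, and $s_p$, $r_p$ are increasing homeomorphisms onto $\R$.

Define flows $\Phi^+_s:g\mapsto gu_g(s_p^{-1}(s))$ and $\Phi^-_r:g\mapsto gw_g(r_p^{-1}(r))$ on $M$. The function $t'=-\hat\varphi(\beta(gw_0))$ is constant along $\Phi^+$, and the measure above equals $e^{-t'}dt'\,d\nu_{\hat\varphi}(x)\,d\sigma^\varphi_g(y)$. So $\Phi^+$ preserves $\Prob$. By symmetry, so does $\Phi^-$.

Given a forward (resp.\ backward) family $\eta$, let $\eta_p$ be the image of $\eta_g$ under $s_p$ (resp.\ $r_p$). This is a random measure on $\R$, defined up to a positive factor. By the invariance of $\Prob$, \emph{its law is invariant under all translations and positive dilations of $\R$}.

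\subsection{Uniform estimates}\label{averages}

Choose a continuous equivariant section $p\mapsto g(p)\in\Ec$, and write $g(\Phi_tp)=g(p)\exp b(p,t)$. The \emph{drift} is $v_\varphi:=\E\,b(\cdot,1)\in\af$. It satisfies $\varphi(v_\varphi)=1$.

\begin{lem}\label{average}
Let $\eta$ be a forward or backward family of weight $\chi$.
\begin{enumerate}
\item For compact intervals $J\subset J'$ of positive length,
\[\E\log\frac{\eta_p(J')}{\eta_p(J)}=\chi(v_\varphi)\log\frac{|J'|}{|J|}.\]
\item If $q=\eta_p([0,1])/\eta_p([0,2])$, then
\[\E\big[-\log 4q(1-q)\big]=(2\log2)(\chi(v_\varphi)-1).\]
In particular, $\chi(v_\varphi)\geq1$.
\item For $T,L>0$,
\[\Prob\Big[\log\frac{\eta_p([0,1])}{\eta_p([0,e^{-T}])}\leq T-L\Big]\leq2e^{-L/2}+\frac{2\chi(v_\varphi)}{L}.\]
The same holds for the reflected intervals.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). After a translation, we may assume that $J=e^{-t}J'$. In the forward case, $f_J(p):=\log\eta_{g(p)}(s_p^{-1}J)$ is continuous on $M$, and
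\[f_{J'}(\Phi_tp)=\chi(b(p,t))+f_J(p).\]
Take expectations. The backward case is the same with time reversed.

Proof of (2). Add the two instances of (1) given by the halves of $[0,2]$.

Proof of (3). Let $R=e^T$ and $N=\lfloor R\rfloor$. For $j=0,\dots,N-1$ we have $[0,N]\subset[j-R,j+R]$, so
\[\sum_{j=0}^{N-1}\frac{\eta_p([j,j+1])}{\eta_p([j-R,j+R])}\leq1.\]
All terms have the same law. After a dilation, this gives
\[\E\big[\eta_p([0,e^{-T}])/\eta_p([-1,1])\big]\leq2e^{-T}.\]
So this ratio is at least $e^{-T+L/2}$ with probability at most $2e^{-L/2}$. By (1), the ratio $\eta_p([-1,1])/\eta_p([0,1])$ is at least $e^{L/2}$ with probability at most $2\chi(v_\varphi)/L$.
\end{proof}

By (2), $\alpha_k(v_\varphi)\geq1$ for all $k$, and $\varphi'(v_\varphi)\geq1$ for every normalized $\varphi'$. In particular $\Psi_\rho(v_\varphi)=\varphi(v_\varphi)$, which gives the identity $H_{\Psi_\rho}(\varphi)=h_\varphi(\rho)$ used in the introduction.

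The next lemma shows that typical triples of flags do not degenerate. For $z\in(y,x)$, let
\[D(z):=\max_k\big|\log\big(u_g(z)_{k+1,k}\,w_g(z)_{k,k+1}\big)\big|.\]
This does not depend on the choice of $g$ over $y,x$. Let $z^+(p)=s_p^{-1}(1)$ and $z^-(p)=r_p^{-1}(-1)$. Both points lie in $(y,x)$.

\begin{lem}\label{triangle}
For all $\delta,B>0$ there is $K=K(n,\delta,B)$ such that, if $\alpha_k(v_\varphi)\leq B$ for all $k$, then $\Prob[D(z^\pm(p))>K]\leq\delta$.
\end{lem}

\begin{proof}
Let $z=z^+(p)$, and choose $g$ so that all subdiagonal entries of $u_g(z)$ equal $1$. Cut $[0,1]$ into $n^2$ equal intervals $J$. Then $u_g(z)$ is a product of $n^2$ elements of $U^-_{>0}$, with subdiagonal entries $\eta^k_p(J)/\eta^k_p([0,1])$. By Lemma \ref{average}(1) and Markov's inequality, with probability at least $1-\delta$ these are all at least some $\kappa=\kappa(n,\delta,B)>0$. In that case $u_g(z)$ lies in a fixed compact subset of $U^-_{>0}$, by Lemma \ref{unipotent}(2). Since $u_g(z)F^+=w_g(z)F^-$, the matrix $w_g(z)$ lies in a fixed compact subset of $U^+_{>0}$. The case of $z^-(p)$ is symmetric.
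\end{proof}

\section{Rigidity above one half}\label{rigidity}

\textbf{Until Section \ref{last}, suppose that $h_\varphi(\rho_i)\to H_\Psi(\varphi)$ for all $\varphi\in\Cc$, and that $v$ is a vertex of $\Psi$ with $\Psi(v)>m(v)/2$.} We must show that $v$ is principal. Rescale $v$ so that $\Psi(v)=1$, and fix $k$ with $\alpha_k(v)<2$. We pass to subsequences freely.

\subsection{Good points}

The supporting forms of $\Psi$ at $v$ lie in the closure of $\Cc$, and they contain an open subset of the hyperplane $\{\varphi:\varphi(v)=1\}$. So we can choose supporting forms $\varphi^0,\dots,\varphi^{2n-4}\in\Cc$ such that the differences $\varphi^a-\varphi^0$, for $a\geq1$, are the elements of a basis of the annihilator of $v$ and their negatives. Each has $H_\Psi(\varphi^a)=1$. Hence the forms
\[\varphi^a_i:=h_{\varphi^a}(\rho_i)\,\varphi^a,\]
which are normalized for $\rho_i$, converge to $\varphi^a$.

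Apply Section \ref{horocycles} to $\rho_i$ and $\varphi^0_i$. This gives a space $M_i$ and a drift $v_i\in\af^+$ with $\varphi^0_i(v_i)=1$ and $\varphi^a_i(v_i)\geq1$. The $v_i$ are therefore bounded, and every limit point satisfies $\varphi^a=1$ for all $a$. Thus
\begin{equation}\label{drift}
v_i\to v,\qquad\varphi^a_i(v_i)\to1.
\end{equation}

Let $\sigma^a$ denote the forward family $\sigma^{\varphi^a_i}$. By (\ref{drift}) and Lemma \ref{average}(2), the ratio of the $\sigma^a_p$-masses of any two adjacent intervals of equal length tends to $1$ in probability. So $\sigma^a_p([0,s])/\sigma^a_p([0,1])\to s$ in probability, for each rational $s>0$. Enumerate the positive rationals as $s_1,s_2,\dots$ and define
\begin{align*}
\varepsilon_i(p)&:=\sum_a\sum_j2^{-j}\min\Big\{1,\Big|\frac{\sigma^a_p([0,s_j])}{\sigma^a_p([0,1])}-s_j\Big|\Big\},\\
\varepsilon_i^*(p)&:=\varepsilon_i(p)+\sup_{R>0}\frac1R\int_0^R\varepsilon_i(\Phi^-_rp)\,dr.
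\end{align*}
Then $\E\,\varepsilon_i\to0$. By the maximal ergodic theorem for $\Phi^-$, also $\varepsilon_i^*\to0$ in probability.

Fix $\delta\in(0,1)$ with $(1-\delta)^2>\alpha_k(v)/2$. Given constants $K,L,T,K_J$ and numbers $\theta_i\to0$, call $p\in M_i$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $D(z^\pm(p))\leq K$ and $D(z^\pm(\Phi_Tp))\leq K$.
\item[(G2)] $\displaystyle\log\frac{\eta^k_p([0,1])}{\eta^k_p([0,e^{-T}])}\geq T-L$ and $\displaystyle\log\frac{\hat\eta^k_p([-e^T,0])}{\hat\eta^k_p([-1,0])}\geq T-L$.
\item[(G3)] For every $l$ and every non-degenerate interval $J$ with endpoints in $\mathbb Q\cup\{e^{-T},-e^T\}$, the ratios $\eta^l_p(J)/\eta^l_p([0,1])$ and $\hat\eta^l_p(J)/\hat\eta^l_p([0,1])$ lie in $[K_J^{-1},K_J]$.
\item[(G4)] $\varepsilon_i^*(p)\leq\theta_i$.
\end{enumerate}
We choose the constants, independently of $i$, so that each condition fails with probability at most $\delta/4$ for large $i$. First choose $K$ and $L$ by Lemmas \ref{triangle} and \ref{average}(3). These choices do not depend on $T$. Next choose $T\geq(L+2K)/\delta$ so that $\Phi_T$ is ergodic on every $M_i$. This excludes only countably many values. Finally, choose the $K_J$ by Lemma \ref{average}(1) and Markov's inequality, with summable probabilities of failure, and let $\theta_i\to0$ slowly.

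\subsection{Merging and branching overlap}

The next lemma is the only place where $\alpha_k(v)<2$ is used.

\begin{lem}\label{overlap}
For large $i$, there are good points $q$ and $q'$ over the same pair $y,x$, and a point $z\in(y,x)$, such that
\[s_q(z)\in[e^{-T},1],\qquad r_{q'}(z)\in[-e^T,-1],\qquad D(z)\leq K.\]
\end{lem}

\begin{proof}
Take a $\Prob$-typical point $p$, represented by $g$, and let $z^\pm_j=z^\pm(\Phi_{jT}p)$ for $j\geq0$. Both sequences move monotonically towards $y$ in the arc $(y,x)$. Use $\ell(z)=-\log u_g(z)_{k+1,k}$ as a coordinate on this arc.

The increment $\ell(z^+_{j+1})-\ell(z^+_j)$ is the first quantity in (G2), evaluated at $\Phi_{jT}p$. The increment of $\log w_g(z^-_j)_{k,k+1}$ is the second. Moreover, $\log w_g(z^-_j)_{k,k+1}$ differs from $\ell(z^-_j)$ by at most $D(z^-_j)$, which is bounded for fixed $i$ since $M_i$ is compact. By the ergodic theorem and Lemma \ref{average}(1),
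\[\ell(z^\pm_j)/j\to T\alpha_k(v_i).\]

The indices $j$ for which $\Phi_{jT}p$ is good have density at least $1-\delta$. For these, (G1) and (G2) show that both intervals $[\ell(z^\pm_j),\ell(z^\pm_{j+1})]$ have length at least $T-L-2K\geq(1-\delta)T$. So for each sign, these intervals cover a subset of $[0,\infty)$ of lower density at least $(1-\delta)^2/\alpha_k(v_i)$. For large $i$ this exceeds $1/2$.

Hence a good forward interval, of index $j$, meets a good backward interval, of index $j'$. One of their four endpoints lies in both. Let $z$ be the corresponding point of $(y,x)$, and take $q=\Phi_{jT}p$ and $q'=\Phi_{j'T}p$.
\end{proof}

\subsection{The limiting configuration}

With $q,q',z$ as in Lemma \ref{overlap}, choose $g$ over $y,x$ so that $\eta^l_g(s_q^{-1}[0,1])=1$ for all $l$. By (G3) at $q$, the subdiagonal entries of $u_g(z)$ are bounded away from $0$ and $\infty$, uniformly in $i$. Since $D(z)\leq K$, so are the superdiagonal entries of $w_g(z)$. These entries are $\hat\eta^l_g([z,x])$. By (G3) at $q'$, the numbers $\hat\eta^l_g(r_{q'}^{-1}J)$ are then bounded away from $0$ and $\infty$, for each fixed rational interval $J$.

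For $r,s\in[0,1]$, define
\[u_i(s):=u_g(s_q^{-1}(s)),\qquad w_i(r):=w_g(r_{q'}^{-1}(r))^{-1}.\]
By (F1), (F2) and Lemma \ref{unipotent}(1), the minors of these matrices are non-decreasing and uniformly bounded functions. By Helly's theorem, we may assume that $u_i\to u$ and $w_i\to w$ pointwise. The limits are continuous outside countable sets, and they have the following property.
\begin{enumerate}
\item[($*$)] For $s<s'$ and $r<r'$, the matrices $u(s)^{-1}u(s')\in U^-_{\geq0}$ and $w(r')w(r)^{-1}\in U^+_{\geq0}$ have strictly positive entries next to the diagonal.
\end{enumerate}

Define $C(r,s)\in\af$ by $\omega_l(C(r,s))=\log\Delta_l(w(r)u(s))$, and define $C_i$ in the same way from $w_i$ and $u_i$. Consider the vector-valued cross ratio
\[B(r,r';s,s'):=C(r',s')-C(r,s')-C(r',s)+C(r,s).\]

\begin{lem}\label{parallel}
There are sets $\mathcal R,\mathcal S\subset(0,1)$ of full measure, consisting of continuity points of $w$ and $u$ respectively, such that $B(r,r';s,s')\in\R v$ for all $r,r'\in\mathcal R$ and $s,s'\in\mathcal S$.
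\end{lem}

\begin{proof}
Let $q_r$ be the point on the $\Phi^-$-orbit of $q$ that lies over $y,r_{q'}^{-1}(r)$. As $r_q$ is a positive multiple of $r_{q'}$, we have $q_r=\Phi^-_{Rr}q$ for some $R=R_i>0$. We have no control on $R_i$, but (G4) covers all radii. It gives $\varepsilon_i(q)\to0$ and $\int_0^1\varepsilon_i(q_r)\,dr\to0$. Along a subsequence, $\varepsilon_i(q_r)\to0$ for almost every $r$. Fix such an $r$, and fix $a$.

Let $\zeta_i$ be $\sigma^a_q$, scaled to give mass $1$ to $[0,1]$. Since $\varepsilon_i(q)\to0$, the $\zeta_i$ converge weakly to Lebesgue measure on $[0,1]$. Set
\[S_i(s):=\int_0^se^{-\varphi^0_i(C_i(r,t))}\,dt,\qquad Z_i(s):=\int_0^se^{-\varphi^a_i(C_i(r,t))}\,d\zeta_i(t).\]
Principal minors are unchanged under conjugation by $A$, so $C_i$ does not depend on the choice of $g$. By (\ref{holonomy}), $S_i(s)$ is therefore the coordinate $s_{q_r}$ of the point $s_q^{-1}(s)$, and $Z_i(s)$ is proportional to $\sigma^a_{q_r}([0,S_i(s)])$.

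The numbers $S_i(1)$ are bounded away from $0$ and $\infty$. As $\varepsilon_i(q_r)\to0$, the monotone functions $t\mapsto\sigma^a_{q_r}([0,t])/\sigma^a_{q_r}([0,1])$ converge locally uniformly to the identity. Thus
\[\frac{Z_i(s)}{Z_i(1)}-\frac{S_i(s)}{S_i(1)}\to0.\]
The functions $\omega_l(C_i(r,\cdot))$ are monotone and uniformly bounded. So $C_i(r,t_i)\to C(r,t)$ whenever $t_i\to t$ and $u$ is continuous at $t$, and we may pass to the limit in both integrals. We find that the ratio of
\[\int_0^se^{-\varphi^a(C(r,t))}dt\quad\text{and}\quad\int_0^se^{-\varphi^0(C(r,t))}dt\]
does not depend on $s$. Hence $(\varphi^a-\varphi^0)(C(r,s))$ is constant on the set of continuity points $s$ of $u$. The forms $\varphi^a-\varphi^0$ span the annihilator of $v$, so the lemma follows.
\end{proof}

\subsection{Proof of (2) of main theorem}

\begin{lem}\label{toda}
Fix $r\in\mathcal R$ and $s\in\mathcal S$, and let $r'\downarrow r$ and $s'\downarrow s$. Let $\delta_l$ and $\epsilon_l$ be the entries next to the diagonal of $w'=w(r')w(r)^{-1}$ and $u'=u(s)^{-1}u(s')$. Then
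\[\omega_l(B(r,r';s,s'))=(1+o(1))\,\delta_l\,\epsilon_l\,e^{-\alpha_l(C(r,s))}.\]
\end{lem}

\begin{proof}
By ($*$) and continuity, $\delta_l$ and $\epsilon_l$ are positive and tend to $0$. Let $g=w(r)u(s)$, so that
\[\omega_l(B)=\log\frac{\Delta_l(w'gu')\Delta_l(g)}{\Delta_l(w'g)\Delta_l(gu')}.\]
Write $g_{I,J}$ for minors, and let $I_0=\{1,\dots,l\}$ and $I_1=\{1,\dots,l-1,l+1\}$. By the Cauchy--Binet formula, the numerator minus the denominator is
\[\sum_{I,J\neq I_0}w'_{I_0,I}\,u'_{J,I_0}\,\big(g_{I,J}\,g_{I_0,I_0}-g_{I,I_0}\,g_{I_0,J}\big).\]
We have $w'_{I_0,I_1}=\delta_l$. For $I\neq I_0,I_1$, Lemma \ref{unipotent}(1) bounds each term of the determinant $w'_{I_0,I}$ by $\delta_l$ times a non-empty product of $\delta_j$'s. So $w'_{I_0,I}=o(\delta_l)$. The same applies to $u'$.

For $I=J=I_1$, the bracket equals $\Delta_{l-1}(g)\Delta_{l+1}(g)$ by the Desnanot--Jacobi identity. The denominator tends to $\Delta_l(g)^2$. Since $\alpha_l=2\omega_l-\omega_{l-1}-\omega_{l+1}$, with $\omega_0=\omega_n=0$, the lemma follows.
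\end{proof}

By Lemma \ref{toda}, we can choose $r_1<r_2$ in $\mathcal R$ and $s_1<s_2$ in $\mathcal S$ so that $B_0:=B(r_1,r_2;s_1,s_2)\neq0$. For $a,b\in\{1,2\}$, let $r'_a\downarrow r_a$ in $\mathcal R$ and $s'_b\downarrow s_b$ in $\mathcal S$. By Lemma \ref{parallel}, $B(r_a,r'_a;s_b,s'_b)=t_{ab}v$. By Lemma \ref{toda}, eventually $t_{ab}>0$ and
\[\log t_{ab}+\log\omega_l(v)=\log\delta_{l,a}+\log\epsilon_{l,b}-\alpha_l(C(r_a,s_b))+o(1),\]
where $\delta_{l,a}$ does not depend on $b$ and $\epsilon_{l,b}$ does not depend on $a$. The alternating sum over $a$ and $b$ gives
\[\alpha_l(B_0)=\log\frac{t_{12}t_{21}}{t_{11}t_{22}}+o(1).\]
The logarithm on the right does not depend on $l$, so $B_0$ is a multiple of $\ee$. By Lemma \ref{parallel}, $B_0$ is also a non-zero multiple of $v$. Hence $v$ is principal, which proves Theorem \ref{main}(2).

\subsection{Proof of (3) of main theorem}\label{last}

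The conditions are necessary by \cite{PS} and (2). Conversely, let $\Psi$ be a piecewise linear profile that satisfies them. We may assume that $\Psi\neq0$, since $0$ is attainable. The chamber $\af^+$ is a finite union of polyhedral cones on which $\Psi$ is linear, which we take to be maximal. The maximum of $\Psi/\varphi$ is attained on an extreme ray of one of them.

Since $\Psi\leq m$, the function $\Psi$ vanishes on the boundary of $\af^+$, and the extreme rays in the interior consist of vertices. As $\Psi$ is $\iota$-invariant, $H_\Psi$ is the maximum of $H_{v,\Psi(v)}$ over finitely many vertices $v$. By Corollary \ref{finite}, $\Psi$ is attainable.\qed

\end{document}
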